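\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brnr}{\operatorname{Br}_{\mathrm{nr}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Stable rationality of Fano--Enriques threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

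\begin{document}

\begin{abstract}
We solve the stable rationality problem for very general members of the fourteen families of
Fano--Enriques threefolds found by Bayle and Sano: such a threefold is stably rational only if it is
rational. In particular, a very general Enriques threefold is not stably rational. We also describe two
families of Fano threefolds of Picard number one, with only points $\frac12(1,1,1)$ as singularities,
in which every member has a non-zero Artin--Mumford invariant.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex.

\begin{definition}
A variety $X$ is \emph{stably rational} if $X\times\PP^n$ is rational for some $n\ge0$.
\end{definition}

\begin{definition}
By a \emph{Fano--Enriques threefold} we mean a quotient $X=Y/\iota$, where $Y$ is a smooth Fano threefold
and $\iota$ is an involution of $Y$ with finitely many fixed points. Its \emph{genus} is
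$g=\frac12(-K_X)^3+1$.
\end{definition}

Such an involution has eight fixed points, so $X$ has eight singular points of type $\frac12(1,1,1)$.
The best known example is the \emph{Enriques threefold}, the normalisation of a sextic in $\PP^4$ whose
hyperplane sections are models of Enriques surfaces. It is unirational, and it is one of the oldest
candidates for a counterexample to the L\"uroth problem. Roth \cite{Rot55} claimed that it is not rational
because of torsion in its Picard group, but Serre \cite{Ser59} showed that a smooth unirational variety is
simply connected. A general Enriques threefold was finally proved to be non-rational by Picco Botta and
Verra \cite{PBV83} and by Endryushka \cite{End84}. Bayle \cite{Bay94} and Sano \cite{San95} classified
Fano--Enriques threefolds. Their rationality was studied further by Cheltsov \cite{Che04} and
Sarikyan \cite{Sar23}.

These results use intermediate Jacobians and birational rigidity, and they do not exclude stable
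rationality. Following the work of Voisin \cite{Voi15} and of Colliot-Th\'el\`ene and Pirutka \cite{CTP16},
the stable rationality problem was solved for very general smooth Fano threefolds by Hassett and Tschinkel
\cite{HT19}, apart from the case of the cubic, which was added by Engel, de Gaay Fortman and Schreieder
\cite{EGFS25}. Okada \cite{Oka19} treated quasi-smooth weighted hypersurfaces. These theorems do not apply
to $X=Y/\iota$. The threefolds $Y$ which carry an involution are special in their families, and a quotient
of a non-rational threefold can be rational, as the quartic double solid shows \cite{Che04}.

Here we answer the question for all fourteen families.

\subsection{Results}
Three of the families need to be described explicitly. We name them by their genus.
\begin{itemize}
\item[$\F_2$:] $Y=\{Q(s)=0,\ w^2=F(s)\}\subset\PP(1,1,1,1,1,2)$. The involution changes the signs of $w$ and
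of two of the five coordinates $s$. The forms $Q$ and $F$ are invariant, of degrees $2$ and $4$.
\item[$\F_3$:] $Y=\{q_i(x_0,x_1,x_2)+q'_i(y_0,y_1,y_2,y_3)=0,\ i=1,2,3\}\subset\PP^6$, where $q_i$ and $q'_i$
are quadratic forms, and $\iota(x,y)=(x,-y)$.
\item[$\F_4$:] $Y$ is the double cover $w^2=f(x_0,x_1;y_0,y_1;z_0,z_1)$ of $\PP^1\times\PP^1\times\PP^1$. The
involution changes the signs of $x_1,y_1,z_1,w$, and $f$ is an invariant form of tridegree $(2,2,2)$.
\end{itemize}
The members of $\F_4$ are the Enriques threefolds.

\begin{theorem}[\cite{Bay94,San95,Che04}; see also \cite{Sar23}]\label{thm:known}
Fano--Enriques threefolds form the fourteen families of Table~\ref{tab:main}. A general member of each
family other than $\F_2$, $\F_3$ and $\F_4$ is rational.
\end{theorem}

Our main result concerns the three remaining families.

\begin{theorem}\label{thm:main}
A very general member of $\F_2$, $\F_3$ or $\F_4$ is not stably rational.
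\end{theorem}

\begin{corollary}\label{cor:main}
For a very general member $X$ of a family of Fano--Enriques threefolds the following are equivalent:
\begin{enumerate}
\item $X$ is rational;
\item $X$ is stably rational;
\item the family is none of $\F_2$, $\F_3$, $\F_4$.
\end{enumerate}
In particular, a very general Enriques threefold is unirational but not stably rational.
\end{corollary}

\begin{table}[ht]
\caption{The fourteen families. Here $V_d$ is a del Pezzo threefold and $S_d$ a del Pezzo surface of
degree $d$. The last column says whether a very general $X$ is stably rational.}\label{tab:main}
\small
\begin{tabular}{c|l|l}
$g$ & $Y$ & stably rational\\\hline
$2$ & double cover of a quadric (the family $\F_2$) & no, Proposition~\ref{prop:F2}\\
$3$ & intersection of three quadrics (the family $\F_3$) & no, Proposition~\ref{prop:F3}\\
$3$ & blow up of $V_2$ along an elliptic curve & yes\\
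$4$ & double cover of $(\PP^1)^3$ (the family $\F_4$) & no, Proposition~\ref{prop:F4}\\
$4$ & $\PP^1\times S_2$ & yes\\
$5$ & $V_2$ & yes\\
$5$ & blow up of $V_4$ along an elliptic curve & yes\\
$6$ & intersection of three divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$ & yes\\
$7$ & divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$ & yes\\
$7$ & $\PP^1\times S_4$ & yes\\
$8$ & blow up of a quadric cone at its vertex and an elliptic curve & yes\\
$9$ & $V_4$ & yes\\
$10$ & $\PP^1\times S_6$ & yes\\
$13$ & $(\PP^1)^3$ & yes
\end{tabular}
\end{table}

We prove Theorem~\ref{thm:main} by specialisation, in the form due to Schreieder \cite{Sch19}. In each case
the special fibre is birational to a conic bundle whose discriminant splits into two elliptic curves. This
is the configuration of Artin and Mumford \cite{AM72}. The closest earlier uses of it are \cite{Voi15} and
the theorem of Hassett, Kresch and Tschinkel on very general conic bundles \cite{HKT16}, on which
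\cite{HT19} relies. Our task is to find this configuration inside the three given families.

Theorem~\ref{thm:main} says nothing about any particular member of these families, and we do not know
whether all members fail to be stably rational. For larger groups the situation is different: the
obstruction is then present on every member.

\begin{theorem}\label{thm:noncyclic}
Let $V$ be the sum of the seven non-trivial characters of $(\ZZ/2)^3$, and let $G\cong(\ZZ/2)^k$ be a subgroup
of $(\ZZ/2)^3$, where $k\in\{2,3\}$. Let $Y\subset\PP(V)=\PP^6$ be a smooth complete intersection given by
three $G$-invariant quadratic forms, and put $X=Y/G$.
\begin{enumerate}
\item $X$ is a $\QQ$-factorial Fano threefold of Picard number one with $(-K_X)^3=2^{3-k}$. Its
singularities are $12$ points of type $\frac12(1,1,1)$ if $k=2$, and $14$ such points if $k=3$.
\item The Brauer group of a resolution of $X$ contains $(\ZZ/2)^{k(k-1)/2}$. In particular, $X$ is not
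stably rational.
\end{enumerate}
\end{theorem}

By contrast, smooth Fano threefolds have trivial Brauer group, and the invariant of the nodal double solid
of \cite{AM72} disappears when the nodes are smoothed. The classes in Theorem~\ref{thm:noncyclic} come from
the Schur multiplier of $G$. This source of unramified classes goes back to Bogomolov \cite{Bog87}, and it
was developed for non-linear actions by Kresch and Tschinkel \cite{KT25}.

\subsection*{Notation}
A form is called \emph{even} if it is $\iota$-invariant, and \emph{odd} if $\iota$ changes its sign. The class
of the conic $W^2=aU^2+bV^2$ in the Brauer group of a field is written $(a,b)$. If $C$ is a prime divisor on a
smooth variety and $\gamma$ is a $2$-torsion Brauer class of its function field, then
$\partial_C\gamma\in H^1(\CC(C),\ZZ/2)$ is the residue of $\gamma$ along $C$. We say that $\gamma$ is
\emph{ramified} along $C$ if $\partial_C\gamma\ne0$.

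\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the specialisation criterion and two lemmas on conic bundles. The three
degenerations which prove Theorem~\ref{thm:main} are constructed in \S\ref{sec:deg}.
Theorem~\ref{thm:noncyclic} is proved in \S\ref{sec:noncyclic}, which is independent of \S\ref{sec:deg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brauer groups}
We refer to \cite{CTS21} for the facts in this subsection. Let $L$ be a function field over $\CC$. The
\emph{unramified Brauer group} $\Brnr(L)$ consists of the classes in $\Br(L)$ which have zero residue at all
divisorial valuations of $L$. It equals the Brauer group of any smooth projective model of $L$, and it is a
stable birational invariant. It vanishes for curves and for stably rational varieties.

Let $K$ be a function field over $\CC$, and let $f$ be a binary quadratic form over $K$ with leading
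coefficient $c\neq0$ and discriminant $\Delta\ne0$. The conic $w^2=f$ has class $\gamma=(c,\Delta)$. If $L$
is its function field, then by Witt's theorem
\begin{equation}\label{eq:witt}
\ker\bigl(\Br(K)\to\Br(L)\bigr)=\{0,\gamma\}.
\end{equation}
Suppose that the coefficients of $f$ are regular at the generic point of a prime divisor $C$, and that
$\Delta$ vanishes along $C$ to order one. Then $f|_C=\xi\,\ell^2$ for a non-zero linear form $\ell$ and some
$\xi\in\CC(C)^*$, and
\begin{equation}\label{eq:res}
\partial_C\gamma=\xi\in\CC(C)^*/\CC(C)^{*2}.
\end{equation}
In other words, the residue is the double cover of $C$ which parametrises the components of the degenerate
conics.

\subsection{Specialisation}
We use the following special case of a result of Schreieder, which extends the method of
\cite{Voi15,CTP16}.

\begin{theorem}[{\cite[Proposition~3.1]{Sch19}}]\label{thm:spec}
Let $\mathcal X\to B$ be a flat projective morphism with integral fibres onto a smooth variety. Let $X_0$
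be a closed fibre and let $\tau\colon\tilde X_0\to X_0$ be a resolution. Suppose that there is a non-zero
class $\alpha\in\Br(\tilde X_0)[2]$ which vanishes at the generic point of every subvariety of
$\tau^{-1}(\Sing X_0)$. Then a very general fibre of $\mathcal X\to B$ is not stably rational.
\end{theorem}

For threefolds with mild singularities the vanishing condition holds automatically.

\begin{lemma}\label{lem:klt}
Let $\mathcal X\to B$ be as in Theorem~\ref{thm:spec}, and let $X_0$ be a closed fibre. Suppose that $X_0$
is the quotient of a threefold with canonical singularities by a finite group, possibly trivial, and that
$\Brnr(\CC(X_0))[2]\ne0$. Then a very general fibre is not stably rational.
\end{lemma}

\begin{proof}
By \cite[Proposition~5.20]{KM98} there is a boundary $D$ such that $(X_0,D)$ is klt. Let
$\tau\colon\tilde X_0\to X_0$ be a resolution, and let $0\ne\alpha\in\Br(\tilde X_0)[2]$. Let $E$ be a
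subvariety of $\tau^{-1}(\Sing X_0)$. If $\dim E\le1$, then $\Br(\CC(E))=0$ by Tsen's theorem.

Suppose that $E$ is a surface. It is $\tau$-exceptional, because $X_0$ is normal. The fibres of $\tau$ are
rationally chain connected \cite[Corollary~1.5]{HM07}, so $E$ is uniruled. Hence $E$ is birational to the
product of a curve and $\PP^1$, and a resolution of $E$ has trivial Brauer group. The class $\alpha$ pulls
back to this resolution, so it vanishes at the generic point of $E$. Theorem~\ref{thm:spec} now applies.
\end{proof}

If an involution $\iota$ acts fibrewise on a flat projective family $\mathcal Y\to B$, then
$\mathcal Y/\iota\to B$ is flat and its fibres are the quotients $Y_b/\iota$. This holds because the
invariants form a direct summand of the structure sheaf. Integrality of the fibres is an open condition in a
flat projective family, so we may always shrink $B$ around the special point.

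\subsection{Conic bundles}

\begin{lemma}\label{lem:cA}
\begin{enumerate}
\item A normal three-dimensional hypersurface singularity is canonical if the quadratic part of its
equation has rank at least $2$.
\item Let $V$ be a conic bundle over a smooth surface. Suppose that its general fibre is smooth and that all
its fibres have rank at least $2$. Then $V$ is normal and has canonical singularities.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the equation can be written in analytic coordinates as $uv=\delta(x,y)$, and $\delta\ne0$ by
normality. This is a compound Du Val point of type $cA$, so it is canonical \cite[\S5.3]{KM98}. In (ii) the
ternary form can be written, locally on the base, as $uv-\delta t^2$ with $\delta\ne0$. So $V$ is smooth
outside $\{u=v=0\}$, and it has equation $uv=\delta$ in the chart $t=1$.
\end{proof}

The next lemma is a version of the computation of Artin and Mumford \cite{AM72}. We prove it with
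valuations, as in \cite{CTO89}, so that no transversality assumption is needed.

\begin{lemma}\label{lem:AM}
Let $T$ be a smooth projective rational surface. Let $\gamma$ be the class of a smooth conic over $\CC(T)$,
and let $L$ be the function field of this conic. Suppose that
\begin{enumerate}
\item there is a smooth irreducible curve $C\subset T$ such that $\partial_C\gamma$ is the class of a
connected \'etale double cover of $C$;
\item $\gamma$ is ramified along some irreducible curve different from $C$.
\end{enumerate}
Then $\Brnr(L)[2]\ne0$.
\end{lemma}

\begin{proof}
Since $T$ is rational, the Gysin sequence contains
\[
H^2(T\setminus C,\ZZ/2)\longrightarrow H^1(C,\ZZ/2)\longrightarrow H^3(T,\ZZ/2)=0 .
\]
So there is a class in $H^2(T\setminus C,\ZZ/2)$ whose image $\alpha\in\Br(T\setminus C)[2]$ satisfies
$\partial_C\alpha=\partial_C\gamma$. By (i) we have $\alpha\ne0$, and by (ii) we have $\alpha\ne\gamma$. Hence
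the image $\alpha_L$ of $\alpha$ in $\Br(L)$ is non-zero, by \eqref{eq:witt}.

Let $R\subset L$ be the ring of a divisorial valuation. Since $T$ is projective, there is an induced morphism
$\Spec R\to T$. Let $t$ be the image of the closed point. We show that $\alpha_L$ is unramified at $R$.

If $t\notin C$, then $\alpha$ pulls back to $\Br(R)$.

If $t$ is the generic point of $C$, then $\alpha-\gamma$ lies in $\Br(\OO_{T,t})$, and its image in $\Br(L)$
is $\alpha_L$.

Finally, let $t$ be a closed point of $C$. Let $A$ be the henselisation of $\OO_{T,t}$, and let $\varphi$ be a
local equation of $C$. The rings $A$ and $A/\varphi$ are regular and strictly henselian, so
$H^2(A[1/\varphi],\ZZ/2)=0$ by the Gysin sequence. The henselisation of $R$ is an $A$-algebra in which
$\varphi\ne0$. So $\alpha_L$ vanishes over its field of fractions, and the residue of $\alpha_L$ is zero.
\end{proof}

\section{Degenerations}\label{sec:deg}

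Theorem~\ref{thm:main} is the combination of Propositions~\ref{prop:F4}, \ref{prop:F2} and~\ref{prop:F3}
below. Together with Theorem~\ref{thm:known} it gives Corollary~\ref{cor:main}.

\subsection{The family $\F_4$}\label{ss:F4}
Let $\Sigma=\PP^1\times\PP^1$, with coordinates $(x_0:x_1)$ and $(y_0:y_1)$. The involution $\iota$ has four
fixed points on $\Sigma$. An even form of tridegree $(2,2,2)$ can be written as
\begin{equation}\label{eq:f}
f=a\,z_0^2+b\,z_0z_1+c\,z_1^2 ,
\end{equation}
where $a,b,c$ have bidegree $(2,2)$ on $\Sigma$, the forms $a$ and $c$ are even, and $b$ is odd. The
threefold $w^2=f$ is a conic bundle over $\Sigma$ with discriminant $\Delta=b^2-4ac$. We choose $a,b,c$ so
that $\Delta$ splits.

The even forms of bidegree $(2,2)$ include all the monomials $x_i^2y_j^2$, so they have no common zero. Let
$\varphi$ be a general one. Then $C=\{\varphi=0\}$ is a smooth elliptic curve on which $\iota$ acts freely. Let
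$\pi\colon C\to\bar C=C/\iota$ be the quotient map. The kernel of $\pi^*$ on $\Pic(\bar C)[2]\cong(\ZZ/2)^2$
has order $2$. So we can choose
\[
\varepsilon\in\Pic(\bar C)[2]\qquad\text{with}\qquad\pi^*\varepsilon\ne0 ,
\]
and we fix a trivialisation of $\varepsilon^{\otimes2}$.

The line bundle $N=\OO_C(1,1)\otimes\pi^*\varepsilon$ has degree $4$ and a natural $\iota$-linearisation. Its
even sections and its odd sections are the sections of two line bundles of degree $2$ on $\bar C$. So they
form two pencils without base points. Choose an odd section $u$ and an even section $v$ of $N$, both
non-zero, which have no common zero.

We have $N^{\otimes2}=\OO_C(2,2)$, and the restriction $H^0(\Sigma,\OO(2,2))\to H^0(C,\OO_C(2,2))$ is surjective
and equivariant. Hence there are even forms $a_0$, $c_0$ and an odd form $b$ with
\[
a_0|_C=u^2,\qquad b|_C=2uv,\qquad c_0|_C=v^2 .
\]
Then $b^2-4a_0c_0=\varphi\psi_0$ for some form $\psi_0$ of bidegree $(2,2)$. For $\lambda,\mu\in\CC$ put
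\[
a=a_0+\lambda\varphi,\qquad c=c_0+\mu\varphi .
\]
The discriminant is then
\[
\Delta=\varphi\psi,\qquad\text{where}\qquad \psi=\psi_0-4(\lambda c_0+\mu a_0+\lambda\mu\varphi).
\]

\begin{lemma}\label{lem:general}
For general $\lambda$ and $\mu$:
\begin{enumerate}
\item the curve $C'=\{\psi=0\}$ is smooth and different from $C$;
\item the curve $\{a=0\}$ is smooth and contains no fixed point of $\iota$;
\item the forms $a,b,c$ have no common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\lambda,\mu\to\infty$, the forms $-\psi/4\lambda\mu$ and $a/\lambda$ tend to $\varphi$. Smoothness and the
absence of fixed points are open conditions, so we obtain (ii) and the smoothness of $C'$. The section
$\psi|_C=\psi_0|_C-4(\lambda v^2+\mu u^2)$ is non-zero for general $\lambda$, so $C'\ne C$.

For (iii), there is no common zero on $C$, by the choice of $u$ and $v$. A common zero outside $C$ lies on
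the curve $\{b=0\}$, which does not depend on $\lambda$ and $\mu$, and it satisfies
$(\lambda,\mu)=-(a_0/\varphi,c_0/\varphi)$. Such pairs form a set of dimension at most one.
\end{proof}

We fix such $\lambda$ and $\mu$. Let $Y_0$ be the threefold $w^2=f$, with $f$ as in \eqref{eq:f}.

\begin{lemma}\label{lem:Y0}
The threefold $Y_0$ has canonical singularities, and $\Brnr(\CC(Y_0/\iota))[2]\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:general}(iii), every fibre of the conic bundle $Y_0\to\Sigma$ has rank at least $2$. So the
first statement follows from Lemma~\ref{lem:cA}(ii). We prove the second one in three steps.

\emph{Step 1: the quotient conic.} Set $x_0=y_0=z_0=1$, and write $x=x_1$, $z=z_1$. Let $T$ be the minimal
resolution of $\Sigma/\iota$. It is a rational surface with function field $K=\CC(\Sigma)^\iota$, and
$\CC(\Sigma)=K(x)$. The functions $Z=xz$ and $W=xw$ are invariant, and $\CC(Y_0)=K(Z,W)(x)$. Therefore
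$\CC(Y_0/\iota)=K(Z,W)$ is the function field of the conic
\[
W^2=c\,Z^2+xb\,Z+x^2a
\]
over $K$. Its class is $\gamma=(c,x^2\Delta)$. The pull-back of $\gamma$ to $\CC(\Sigma)$ is
$\gamma_\Sigma=(c,\Delta)$, which is the class of the generic fibre of $Y_0\to\Sigma$.

\emph{Step 2: the residue along $\bar C$.} The curve $C$ contains no fixed point, so $\bar C$ is a smooth
curve on $T$, and $\Sigma\dashrightarrow T$ is \'etale over it. The function $x^2\Delta$ has order one along
$\bar C$, so $\partial_{\bar C}\gamma=c|_{\bar C}$. On $C$ we have $c=(v/x_0y_0)^2$, where $v/x_0y_0$ is an
invariant rational section of $\pi^*\varepsilon$, that is, a rational section of $\varepsilon$. Hence
$\partial_{\bar C}\gamma$ is the \'etale double cover defined by $\varepsilon$, and condition (i) of
Lemma~\ref{lem:AM} holds. Moreover $\partial_C\gamma_\Sigma=\pi^*\varepsilon\ne0$, so that
\begin{equation}\label{eq:nonzero}
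\gamma_\Sigma\ne0 .
\end{equation}

\emph{Step 3: the residue along $C'$.} We claim that $\gamma_\Sigma$ is ramified along $C'$. Suppose that it
is not. By \eqref{eq:res} we then have $f|_{C'}=(u'z_0+v'z_1)^2$ for some rational sections $u'$, $v'$ of
$\OO_{C'}(1,1)$. Their squares are regular and $C'$ is smooth, so $u'$ and $v'$ are regular. Since
$H^1(\Sigma,\OO(-1,-1))=0$, they extend to forms of bidegree $(1,1)$ on $\Sigma$. Comparing bidegrees, we get
\[
f=(u'z_0+v'z_1)^2+\psi\cdot e(z_0,z_1),
\]
where $e$ is a binary quadratic form with constant coefficients. At a zero $(z_0:z_1)\in\PP^1(\CC)$ of $e$
the form $f$ is a square. So the conic $w^2=f$ has a point over $\CC(\Sigma)$, which contradicts
\eqref{eq:nonzero}. This proves the claim.

It follows that $\gamma$ is ramified along the image of $C'$ in $T$. This curve is different from $\bar C$,
because $C$ is $\iota$-invariant and $C'\ne C$. So condition (ii) of Lemma~\ref{lem:AM} also holds.
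\end{proof}

\begin{proposition}\label{prop:F4}
A very general member of $\F_4$ is not stably rational.
\end{proposition}

\begin{proof}
Consider the family of quotients $\{w^2=f\}/\iota$ over the space of even forms $f$ of tridegree $(2,2,2)$.
Its general fibre is a general member of $\F_4$, and $Y_0/\iota$ is a special fibre. Now apply
Lemmas~\ref{lem:klt} and~\ref{lem:Y0}.
\end{proof}

\subsection{The family $\F_2$}\label{ss:F2}
We degenerate the members of $\F_2$ to a threefold birational to $Y_0/\iota$. The forms $a,b,c$ are those of
\S\ref{ss:F4}.

Denote the coordinates of weight one by $s_{00},s_{01},s_{10},s_{11},t$, where $s_{01}$ and $s_{10}$ are odd
and the other three are even. The even form
\[
Q_0=s_{00}s_{11}-s_{01}s_{10}
\]
defines the cone over $\Sigma$, embedded equivariantly by $s_{ij}=x_iy_j$. We lift $a,b,c$ to quadratic forms
in the $s_{ij}$ of the same parities, and we denote the lifts by the same letters.

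Let $h$ be a general linear combination of $s_{01}$ and $s_{10}$. The curve $\{h=0\}\subset\Sigma$ is smooth.
It moves in a pencil whose two base points are fixed by $\iota$. By Lemma~\ref{lem:general}(ii) and Bertini's
theorem, it meets the curve $\{a=0\}$ transversally. The quartic form
\[
F_0=a\,t^2+b\,th+c\,h^2
\]
is even. Put
\[
Y_1=\{Q_0=0,\ w^2=F_0\}\subset\PP(1,1,1,1,1,2).
\]

\begin{lemma}\label{lem:Y1}
The threefold $Y_1$ is $\iota$-equivariantly birational to $Y_0$, and it has canonical singularities.
\end{lemma}

\begin{proof}
The formulas
\[
s_{ij}=x_iy_j,\qquad t=h\,z_0/z_1,\qquad w\mapsto w\,h/z_1
\]
define an isomorphism from $Y_0\cap\{hz_1\ne0\}$ onto $Y_1\cap\{h\ne0\}$. It is equivariant, because $h$ and
$z_1$ are both odd. The form $F_0$ restricts to $at^2$ on $\{Q_0=h=0\}$, so it does not vanish on this
irreducible divisor. It follows that the complete intersection $Y_1$ is irreducible and regular in
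codimension one, hence normal.

By Lemma~\ref{lem:Y0}, it remains to examine a point $P\in Y_1$ with $h(P)=0$. There are three cases.

\emph{The case $s\ne0$, $t\ne0$.} The cone is smooth at the image of $P$. If $a(P)\ne0$, then $F_0(P)\ne0$. If
$a(P)=0$, then $dF_0=t^2\,da+bt\,dh$ at $P$, and this is non-zero by transversality. In both cases $Y_1$ is
smooth at $P$.

\emph{The case $s\ne0$, $t=0$.} The functions $t$ and $h$ are part of a system of local coordinates on the
cone. The quadratic part of $F_0$ is $a(P)t^2+b(P)th+c(P)h^2$, which is non-zero by
Lemma~\ref{lem:general}(iii). So the quadratic part of $w^2-F_0$ has rank at least $2$, and
Lemma~\ref{lem:cA}(i) applies.

\emph{The case $s=0$.} Here $w=0$, and we may set $t=1$. The initial forms of the two equations of
$Y_1\subset\CC^5$ at $P$ are $Q_0$ and $w^2-a$. They define the double cover of $\Sigma$ branched along the
smooth curve $\{a=0\}$, which is a smooth quartic del Pezzo surface. Hence the blow up of $P$ is smooth along
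its exceptional divisor, and the discrepancy of this divisor is $4-2-2=0$. So $P$ is a canonical point.
\end{proof}

\begin{proposition}\label{prop:F2}
A very general member of $\F_2$ is not stably rational.
\end{proposition}

\begin{proof}
Consider the family of quotients $\{Q=0,\ w^2=F\}/\iota$ over the space of pairs $(Q,F)$ of even forms. It is
flat near $(Q_0,F_0)$, and its fibre over this point is $Y_1/\iota$. By Lemmas~\ref{lem:Y0}
and~\ref{lem:Y1}, this fibre satisfies the assumptions of Lemma~\ref{lem:klt}.
\end{proof}

\subsection{The family $\F_3$}\label{ss:F3}
In this case we first replace $X$ by a conic bundle over a del Pezzo surface of degree $2$. Let
$\Lambda=\CC^3$, with coordinates $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, and put
$q_\lambda=\sum\lambda_iq_i$ and $q'_\lambda=\sum\lambda_iq'_i$. For a net of conics $q$ and a quartic form
$B(\lambda)$, define
\[
S_B=\{w^2=B(\lambda)\}\subset\PP(1,1,1,2),\qquad
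V(q,B)=\{q_\lambda(x)=0\}\subset S_B\times\PP^2 .
\]

\begin{lemma}\label{lem:model}
For general $q$ and $q'$, the threefold $X=Y/\iota$ is birational to $V(q,B)$, where
$B(\lambda)=\det q'_\lambda$.
\end{lemma}

\begin{proof}
The net $q$ has no base points, so it defines a finite morphism $\rho\colon\PP^2\to\PP(\Lambda^\vee)$. The net
$q'$ defines a map $\rho'\colon\PP^3\dashrightarrow\PP(\Lambda^\vee)$, which is regular outside eight reduced
base points. Let $Z\subset\PP^2\times\PP^3$ be the set of pairs $(x,y)$ such that $y$ is not a base point and
$\rho(x)=\rho'(y)$. For such a pair there are exactly two numbers $\kappa$ with $(x,\kappa y)\in Y$, and they
differ by a sign. So $X$ is birational to $Z$.

Fix a base point $p$ of $q'$, and let $\Pi\cong\PP^2$ be the variety of lines in $\PP^3$ through $p$. For
$m\in\Pi$ consider the restriction map
\[
\Lambda\longrightarrow H^0\bigl(m,\OO_m(2)(-p)\bigr)\cong\CC^2 .
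\]
This map is surjective for general $m$. Otherwise every quadric of the net through a general point $y$ would
contain the line $\langle p,y\rangle$, and this is impossible because a general quadric of the net is smooth.
Let $\lambda(m)\in\PP(\Lambda)$ be the kernel. Then $\rho'$ maps $m$ isomorphically onto the line
$\lambda(m)^\perp\subset\PP(\Lambda^\vee)$. Therefore the map $(x,y)\mapsto(x,\langle p,y\rangle)$ is
birational from $Z$ onto the conic bundle
\[
\{(x,m)\in\PP^2\times\Pi\mid q_{\lambda(m)}(x)=0\}.
\]

Since $q'$ is general, no quadric of the net is singular at $p$ or has rank at most $2$. So each of them
contains at most two lines through $p$, and the map $m\mapsto\lambda(m)$ is dominant. A smooth quadric of the
net contains exactly one line through $p$ in each of its two rulings. Hence $\Pi$ is birational over
$\PP(\Lambda)$ to the double cover which parametrises the rulings. This double cover is
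$w^2=\det q'_\lambda$.
\end{proof}

\begin{proposition}\label{prop:F3}
A very general member of $\F_3$ is not stably rational.
\end{proposition}

\begin{proof}
By a theorem of Hesse, a general plane quartic is the determinant of a symmetric $4\times4$ matrix of linear
forms \cite[\S6.3]{Dol12}. So the map $(q,q')\mapsto(q,\det q')$ is dominant. By Lemma~\ref{lem:model}, it is
enough to show that $V(q,B)$ is not stably rational for very general $(q,B)$.

\emph{Step 1: the net of conics.} Let $q$ be general. Then $M=\{q_\lambda(x)=0\}\subset\PP(\Lambda)\times\PP^2$
is a smooth threefold, and all the conics $q_\lambda$ have rank at least $2$. The discriminant
$d(\lambda)=\det q_\lambda$ defines a smooth cubic curve $E$. The components of the singular conics define an
\'etale double cover $\varepsilon$ of $E$.

We claim that this cover is connected. Otherwise the preimage of $E$ in $M$ has two components. Let $D$ be one
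of them, and let $\ell+\ell'$ be a singular fibre with $\ell\subset D$ and $\ell'\not\subset D$. Then
$D\cdot\ell'>0$ and $D\cdot(\ell+\ell')=0$. But by the Lefschetz theorem $\Pic(M)$ is generated by the two
hyperplane classes, so $\ell$ and $\ell'$ are numerically equivalent. This is a contradiction.

\emph{Step 2: the special quartic.} Let $l$ and $r$ be general forms in $\lambda$ of degrees $1$ and $2$, and
put
\[
B_0=r^2+l\,d .
\]
The curve $\{ld=0\}$ is smooth at the base points of the pencil spanned by $r^2$ and $ld$. So the quartic
$\{B_0=0\}$ is smooth by Bertini's theorem, and $T=S_{B_0}$ is a smooth rational surface. The preimage of $E$
in $T$ is the union of the two curves
\[
E_\pm=\{d=0,\ w=\pm r\}.
\]
Each of them maps isomorphically onto $E$, and $T\to\PP(\Lambda)$ is \'etale at their generic points.

The conic bundle $V(q,B_0)\to T$ is the pull-back of $M\to\PP(\Lambda)$. So its class has residue
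$\varepsilon$ along both $E_+$ and $E_-$. By Lemma~\ref{lem:AM}, the function field of $V(q,B_0)$ has a
non-zero unramified Brauer class of order $2$. By Lemma~\ref{lem:cA}(ii), the threefold $V(q,B_0)$ has
canonical singularities. It remains to apply Lemma~\ref{lem:klt} to the family of the threefolds $V(q,B)$.
\end{proof}

\section{Non-cyclic quotients}\label{sec:noncyclic}

We keep the notation of Theorem~\ref{thm:noncyclic}. Smooth threefolds $Y$ as in the theorem exist: the
squares of the seven coordinates are invariant, and three general diagonal quadrics meet transversally.

\begin{lemma}\label{lem:fixed}
Each element $\sigma\ne1$ of $G$ has exactly eight fixed points on $Y$, and it acts as $-1$ on the tangent
spaces at these points. The stabiliser of every point of $Y$ has order at most $2$.
\end{lemma}

\begin{proof}
The eigenspaces $V^+$ and $V^-$ of $\sigma$ have dimensions $3$ and $4$. An invariant quadratic form is the
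sum of a form on $V^+$ and a form on $V^-$. So at a point $P\in Y\cap\PP(V^\pm)$ the differentials of the three
equations lie in the annihilator of $P$ in $(V^\pm)^\vee$. They are linearly independent, because $Y$ is
smooth.

For $V^+$ this annihilator has dimension $2$, so $Y\cap\PP(V^+)=\varnothing$. For $V^-$ it has dimension $3$,
so the three quadrics meet $\PP(V^-)=\PP^3$ transversally, in eight points. The tangent space of $Y$ at such a
point has no non-zero $\sigma$-invariant vector, so $\sigma$ acts on it as $-1$.

The stabiliser of a point $P\in Y$ acts on the corresponding line in $V$ by a character with values $\pm1$.
This character is injective, because $P\notin\PP(V^+)$ for every $\sigma\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncyclic}]
(i) By Lemma~\ref{lem:fixed}, there are $8(2^k-1)$ points of $Y$ with non-trivial stabiliser, and they form
orbits of length $2^{k-1}$. So $X$ has $12$ or $14$ singular points, all of type $\frac12(1,1,1)$. The map
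$Y\to X$ is \'etale in codimension one. We have $\Pic(Y)=\ZZ\,\OO_Y(1)$, $-K_Y=\OO_Y(1)$ and $(-K_Y)^3=8$, which
gives the other statements.

(ii) Let $X^\circ$ be the smooth locus of $X$, and let $Y^\circ\subset Y$ be its preimage. Then
$Y^\circ\to X^\circ$ is an \'etale Galois cover with group $G$. As $Y\setminus Y^\circ$ is finite, we have
$H^0(Y^\circ,\mathbb G_m)=\CC^*$ and $\Pic(Y^\circ)=\ZZ\,\OO(1)$. The Hochschild--Serre spectral sequence gives
an exact sequence
\[
\Pic(X^\circ)\longrightarrow\Pic(Y^\circ)^G\longrightarrow H^2(G,\CC^*)\longrightarrow\Br(X^\circ).
\]
The first map is surjective, since $\OO(1)$ is $G$-linearised. Hence the group
$H^2(G,\CC^*)\cong(\ZZ/2)^{k(k-1)/2}$ embeds into $\Br(X^\circ)$.

Let $\tilde X\to X$ be the blow up of the singular points. The threefold $\tilde X$ is smooth, and the
exceptional divisors $E_i\cong\PP^2$ are pairwise disjoint. Purity gives an exact sequence
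\[
0\longrightarrow\Br(\tilde X)\longrightarrow\Br(X^\circ)\longrightarrow\bigoplus_iH^1(E_i,\QQ/\ZZ).
\]
The last group is zero, so $\Br(\tilde X)=\Br(X^\circ)$ contains $(\ZZ/2)^{k(k-1)/2}$.
\end{proof}

\begin{remark}
For $k=1$ the same construction gives the family $\F_3$. The Schur multiplier of $\ZZ/2$ is trivial, so the
argument above produces no Brauer class in that case. This is why \S\ref{ss:F3} needs a degeneration.
\end{remark}

\end{document}
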